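\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\deldel}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\ke}{\omega_{\rm KE}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fz}{\mathfrak{z}}

\begin{document}

\title[The deformation theorem for coupled K\"ahler-Einstein metrics]{A short proof of the deformation theorem for coupled K\"ahler-Einstein metrics}
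\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura determined when a coupled K\"ahler-Einstein metric on a Fano manifold survives a small change of the decomposition of the first Chern class, and computed the leading terms of the obstruction.
We give a short, self-contained proof of his theorem.
Existence follows from the implicit function theorem and an exact identity, and the leading terms are read off from the Taylor series of a determinant and an exponential.
The proof gives an explicit rational obstruction function and removes the trace-free assumption from both expansions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A Fano manifold need not carry a K\"ahler-Einstein metric, and one is led to look for more flexible canonical metrics.
One such notion is due to Hultgren-Witt Nystr\"om \cite{HW}.
Let $X$ be a Fano manifold of dimension $n$, and let $2\pi c_1(X)=\alpha_1+\cdots+\alpha_N$ be a decomposition into K\"ahler classes.
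K\"ahler metrics $\omega_i\in\alpha_i$ form a {\it coupled K\"ahler-Einstein metric} when
$$\Ric(\omega_i)=\omega_1+\cdots+\omega_N\qquad(i=1,\dots,N).$$

Holomorphic vector fields obstruct this system.
For arbitrary K\"ahler metrics $\omega_i\in\alpha_i$, put $\mu_i=\omega_i^n/\int_X\omega_i^n$.
The Ricci potentials $f_i$ are determined by $\Ric(\omega_i)-\sum_j\omega_j=\deldel f_i$ and $\int_Xe^{f_i}\mu_i=1$.
Since $H^{0,1}(X)=0$, a holomorphic vector field $V$ has complex-valued potentials $H_i$ with $i_V\omega_i=\sqrt{-1}\,\dbar H_i$.
We write this relation as $V=\grad_{\omega_i}H_i$.
The {\it coupled Futaki invariant} is
\begin{equation}\label{Fut}
\Fut(V)=\sum_{i=1}^N\int_XH_i(1-e^{f_i})\mu_i .
\end{equation}
Adding constants to the $H_i$ does not change it.
It depends only on $V$ and the classes $\alpha_i$, and so it vanishes when a coupled K\"ahler-Einstein metric exists.
See Futaki-Zhang \cite{FZ} and \cite[Theorem 3.4]{Fu}.
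For the vector fields that we need, the proof is recalled in Remark \ref{rational}.

On toric Fano manifolds this is the only obstruction, by Hultgren \cite{Hu}.
For decompositions into rational classes, Fujita-Hashimoto \cite{FH} characterized existence by a stability condition.
The local problem, for real classes, was first treated in \cite[Theorem C]{HW}.
If $X$ has a K\"ahler-Einstein metric $\ke$, then $(\lambda_i\ke)_{i=1}^N$ is a solution for any $\lambda_i>0$ with $\sum_i\lambda_i=1$.
We call such a solution {\it trivial}.
That theorem gives solutions for all nearby decompositions when the automorphism group is discrete.
Nakamura \cite{Na} extended it to an arbitrary initial solution and an arbitrary automorphism group.
Our purpose is to give a simpler proof of Nakamura's theorem.

To state it, we fix a coupled K\"ahler-Einstein metric $(\theta_i)_{i=1}^N$ for $(\alpha_i)_{i=1}^N$.
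The $\theta_i$ have the same Ricci form, so $\mu=\theta_i^n/\int_X\theta_i^n$ is independent of $i$.
For $N$-tuples of functions we put $\lla\bm u,\bm v\rra=\sum_i\int_Xu_iv_i\,\mu$, and $\|\cdot\|$ denotes the resulting norm on real tuples.
Let $U$ be the finite-dimensional space of tuples $\eta=(\eta_i)_{i=1}^N$ of real $(1,1)$-forms with $\eta_i$ harmonic for $\theta_i$ and $\sum_i[\eta_i]=0$.
Let $U_0$ be its unit sphere for any fixed inner product.
For small $\zeta\in U$, we write $\Fut_\zeta$ for the invariant of the decomposition $(\alpha_i+[\zeta_i])_{i=1}^N$.

Let $\cH$ be the space of tuples $\bm u$ of smooth real functions of $\mu$-mean zero such that the fields $\grad_{\theta_i}u_i$ all equal one holomorphic vector field $V_{\bm u}$.
It is finite-dimensional because $\bm u\mapsto V_{\bm u}$ is injective.
Choose an orthonormal basis $\bm v_1,\dots,\bm v_d$ of $\cH$, and set
\begin{equation}\label{defF}
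\cF(t,\eta)=\sum_{p=1}^d\bigl|\Fut_{t\eta}(V_{\bm v_p})\bigr|^2 .
\end{equation}
Equivalently, $\cF(t,\eta)=\Fut_{t\eta}(V_{t,\eta})$ for the holomorphic vector field
$V_{t,\eta}=\sum_p\overline{\Fut_{t\eta}(V_{\bm v_p})}\,V_{\bm v_p}$.

The leading coefficients involve the following data from \cite{Na}.
Let $G$ be the identity component of the isometry group of $\theta_1$, and $\fz$ the center of its Lie algebra.
Put $\cH_\fz=\{\bm u\in\cH\mid\im V_{\bm u}\in\fz\}$, and let $\pi_\fz$ be the orthogonal projection onto $\mathbb{R}^N\oplus\cH_\fz$.
For $\eta\in U$, let $h_\eta$ be the real function of $\mu$-mean zero with $\sum_i\eta_i=\deldel h_\eta$, and put
$$\bm h_\eta=(h_\eta,\dots,h_\eta),\qquad
\bm I_\eta=\Bigl(|\eta_i|^2_{\theta_i}-\int_X|\eta_i|^2_{\theta_i}\,\mu\Bigr)_{i=1}^N .$$
Here $|\eta_i|^2_{\theta_i}$ is the sum of the squares of the eigenvalues of $\eta_i$ relative to $\theta_i$.

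\begin{theorem}\label{main}
There is $\e_0>0$ such that $\cF$ is smooth on $[0,\e_0)\times U_0$ and has the following properties there.
\begin{enumerate}
\item[(i)] The decomposition $(\alpha_i+t[\eta_i])_{i=1}^N$ admits a coupled K\"ahler-Einstein metric if and only if $\cF(t,\eta)=0$.
\item[(ii)] $\cF(t,\eta)=t^2\|\pi_\fz(\bm h_\eta)\|^2+O(t^3)$ as $t\to0$.
\item[(iii)] If $(\theta_i)_{i=1}^N$ is trivial, then $\cF(t,\eta)=\frac{t^4}{4}\|\pi_\fz(\bm I_\eta)\|^2+O(t^5)$ as $t\to0$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{Na} (Theorem 1.2 there, with the coefficients of its Section 3) asserts that a function with these properties exists, where (ii) and (iii) are stated under the assumption $\tr_{\theta_i}\eta_i=0$ for all $i$.
We do not need this assumption.
Nakamura's function is also a value of $\Fut_{t\eta}$, but at a vector field obtained by solving a nonlinear equation.
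The function \eqref{defF} is explicit, and is in fact a rational function of $t\eta$ (Remark \ref{rational}).

The proof also yields approximate solutions.
When $\cF(t,\eta)=O(t^{m+1})$, the following statement is \cite[Corollary 1.3]{Na}.

\begin{corollary}\label{cor}
For each integer $l\geq1$ there are $\e_1,C>0$ with the following property.
For $(t,\eta)\in[0,\e_1)\times U_0$, the classes $\alpha_i+t[\eta_i]$ contain K\"ahler metrics whose Ricci potentials satisfy
$\|1-e^{f_i}\|_{C^l}\leq C\,\cF(t,\eta)^{1/2}$.
\end{corollary}

Let us explain what is simplified.
In \cite{Na} the system is solved in $G$-invariant functions, modulo holomorphic potentials for the {\it initial} metrics.
The Futaki invariant involves potentials for the {\it deformed} metrics, so the two kinds are compared by an elliptic estimate and the error is absorbed.
The expansions are then obtained by differentiating the implicit solution, its Ricci potentials and its holomorphic potentials.
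We put the potentials for the deformed metrics into the equation itself.
The squared norm of the error is then exactly the real part of a Futaki invariant (Lemma \ref{IFT}).
Thus existence requires no comparison estimate and no group action.
For the expansions we evaluate \eqref{defF} at the metrics $\theta_i+t\eta_i$, so the implicit solution never appears.

The first idea is modeled on LeBrun-Simanca \cite{LS}, who deform a metric of constant scalar curvature to extremal metrics and then use the Futaki invariant to recognize those of constant scalar curvature.
Our auxiliary equation is a variant of Mabuchi's condition that $1-e^f$ be a holomorphic potential \cite{Ma}.
That condition also motivated the operator in \cite{Na}; see \cite{Na2} for related functionals in the coupled setting.
Abstract deformation results in a similar spirit can be found in \cite{BPS}.
Lemma \ref{kernel} is known \cite[Proposition 2.4]{Ta2}, and we prove it by a Bochner argument of the kind used in \cite{FZ,Hu}.
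Only standard Hodge theory, K\"ahler geometry and Schauder theory are assumed.

Section \ref{deform} contains the proofs of Theorem \ref{main} (i) and Corollary \ref{cor}.
Parts (ii) and (iii) are proved in Section \ref{expansion}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of coupled K\"ahler-Einstein metrics}\label{deform}

We begin by writing the system as an equation between Banach spaces.
Fix an integer $l\geq1$ and $0<\gamma<1$.
Let $E^k$ be the space of $N$-tuples of real $C^{k,\gamma}$ functions of $\mu$-mean zero, and let $P$ be the orthogonal projection onto $\cH$.
We work on the open set of $(\zeta,\bm\phi)\in U\times E^{l+2}$ where the forms
$$\omega_i=\theta_i+\zeta_i+\deldel\phi_i$$
are positive.
With $\mu_i=\omega_i^n/\int_X\omega_i^n$ and $\psi=h_\zeta+\sum_j\phi_j$, define
\begin{equation}\label{defR}
\nu=\frac{e^{-\psi}\mu}{\int_Xe^{-\psi}\mu},\qquad
\bm R(\zeta,\bm\phi)=\Bigl(\frac{\mu_i-\nu}{\mu}\Bigr)_{i=1}^N\in E^l .
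\end{equation}
The map $\bm R$ is smooth because $C^{l,\gamma}$ is a Banach algebra, and $\bm R(0,0)=0$.

Suppose that $\bm\phi$ is smooth.
The Ricci form of the volume form $\nu$ is $\sum_j\theta_j+\deldel\psi=\sum_j\omega_j$, so $\nu=e^{f_i}\mu_i$.
Hence $(\omega_i)_{i=1}^N$ is coupled K\"ahler-Einstein exactly when $\bm R(\zeta,\bm\phi)=0$, and \eqref{Fut} becomes
\begin{equation}\label{pairing}
\Fut_\zeta(V)=\lla\bm H,\bm R(\zeta,\bm\phi)\rra,\qquad\bm H=(H_i)_{i=1}^N .
\end{equation}
For $V=V_{\bm u}$ with $\bm u\in\cH$, we take as potentials
\begin{equation}\label{potential}
H_i=u_i+w_i(\bm u,\zeta)+V_{\bm u}(\phi_i).
\end{equation}
Here $w_i(\bm u,\zeta)$ is the smooth function of $\mu$-mean zero with $i_{V_{\bm u}}\zeta_i=\sqrt{-1}\,\dbar w_i$.
It exists because $i_{V_{\bm u}}\zeta_i$ is $\dbar$-closed and $H^{0,1}(X)=0$, and it is bilinear in $(\bm u,\zeta)$.

Put $\Delta_i=\tr_{\theta_i}\deldel$.
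By \eqref{defR}, the derivative of $\bm R$ in $\bm\phi$ at $(0,0)$ is
$$\mathbb{L}:E^{l+2}\to E^l,\qquad(\mathbb{L}\bm u)_i=\Delta_iu_i+\sum_{j=1}^Nu_j .$$

\begin{lemma}\label{kernel}
The kernel of $\mathbb{L}$ is $\cH$, and $\mathbb{L}-P:E^{l+2}\to E^l$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $s=\sum_ju_j$ and $V_i=\grad_{\theta_i}u_i$.
Let $(\cdot,\cdot)_j$ and $\|\cdot\|_j$ be the Hermitian $L^2$ product and norm on $(1,0)$-vector fields given by $\theta_j$ and $\mu$.

Suppose $\mathbb{L}\bm u=0$.
Then $\bm u$ is smooth by ellipticity, and for all $i,j$ we have
$$(V_i,V_j)_j=\int_XV_i(u_j)\,\mu=-\int_Xu_j\Delta_iu_i\,\mu=\int_Xu_js\,\mu .$$
The right side is independent of $i$, so $(V_i-V_j,V_j)_j=0$.
It follows that $\|V_i\|_j^2=\|V_i-V_j\|_j^2+\int_Xu_js\,\mu$.
The Bochner formula for $\theta_i$, whose Ricci form is $\sum_j\theta_j$, now gives
$$\int_X|\dbar V_i|^2_{\theta_i}\,\mu=\int_X(\Delta_iu_i)^2\mu-\sum_j\|V_i\|_j^2=-\sum_j\|V_i-V_j\|_j^2 .$$
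Both ends must vanish, so $\bm u\in\cH$.

Conversely, let $\bm u\in\cH$ and $V=V_{\bm u}$.
In local coordinates $\Delta_iu_i=\partial_aV^a+V(\log\det\theta_i)$.
Thus $\sqrt{-1}\,\dbar\Delta_iu_i=-i_V\Ric(\theta_i)=-\sqrt{-1}\,\dbar s$.
So $\Delta_iu_i+s$ is a constant, and its mean is zero.

Finally, the formula for $\mathbb{L}$ defines an elliptic operator on all tuples, which is self-adjoint for $\lla\cdot,\cdot\rra$ and preserves the constant tuples and their orthogonal complement.
By the Fredholm alternative, $\mathbb{L}-P$ maps $E^{l+2}\cap\cH^\perp$ isomorphically onto $E^l\cap\cH^\perp$.
On $\cH$ it is minus the identity.
\end{proof}

For $\bm u\in\cH$, let $A(\zeta,\bm\phi)\bm u\in E^l$ be the tuple with components $\re H_i-\int_X\re H_i\,\mu$, where $H_i$ is given by \eqref{potential}.
The linear map $A(\zeta,\bm\phi):\cH\to E^l$ is a continuous affine function of $(\zeta,\bm\phi)$, and $A(0,0)$ is the inclusion.
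Instead of $\bm R=0$, we solve
\begin{equation}\label{aux}
\bm R(\zeta,\bm\phi)=A(\zeta,\bm\phi)P\bm\phi .
\end{equation}

\begin{lemma}\label{IFT}
For $\zeta$ near $0$, equation \eqref{aux} has a solution $\bm\phi=\bm\phi(\zeta)\in E^{l+2}$ which depends smoothly on $\zeta$ and satisfies $\bm\phi(0)=0$.
This solution is smooth on $X$, and
\begin{equation}\label{key}
\|\bm R(\zeta,\bm\phi)\|^2=\re\Fut_\zeta(V_{P\bm\phi}).
\end{equation}
\end{lemma}

\begin{proof}
The difference of the two sides of \eqref{aux} vanishes at $(0,0)$, and its derivative in $\bm\phi$ there is $\mathbb{L}-P$.
The implicit function theorem gives $\bm\phi(\zeta)$.

Regard $\zeta$, $P\bm\phi$ and the normalizing integrals as fixed.
Then the $i$-th component of \eqref{aux} is an elliptic Monge-Amp\`ere equation which expresses $\omega_i^n$ as a smooth function of $x\in X$, $\bm\phi(x)$ and $d\bm\phi(x)$.
Differentiating it and applying Schauder regularity, we see that $\bm\phi\in C^{k,\gamma}$ implies $\bm\phi\in C^{k+1,\gamma}$ for $k\geq3$.
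So $\bm\phi$ is smooth.

The components of $\bm R$ are real and have mean zero.
Therefore \eqref{pairing} and \eqref{aux} give
\[
\re\Fut_\zeta(V_{P\bm\phi})=\lla A(\zeta,\bm\phi)P\bm\phi,\bm R\rra=\lla\bm R,\bm R\rra.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)}]
Choose $\e_0$ so that, for $|\zeta|<\e_0$, the forms $\theta_i+\zeta_i$ are positive and Lemma \ref{IFT} applies.
Taking $\bm\phi=0$ in \eqref{pairing} and \eqref{potential} shows that $\cF$ is smooth.
If $\cF(t,\eta)=0$, then $\Fut_{t\eta}(V_{\bm u})=0$ for every $\bm u\in\cH$.
By \eqref{key} we get $\bm R(t\eta,\bm\phi(t\eta))=0$, which gives the required metric.
Conversely, if such a metric exists, then computing \eqref{Fut} with it shows that $\cF(t,\eta)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\bm\phi=\bm\phi(t\eta)$ and $\bm u=P\bm\phi$, so that $\bm R=A(t\eta,\bm\phi)\bm u$.
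As $t\to0$, the map $A(t\eta,\bm\phi)$ tends to the inclusion of the finite-dimensional space $\cH$, uniformly in $\eta$.
For small $t$ we thus have $\|\bm u\|\leq2\|\bm R\|$ and $\|\bm R\|_{C^l}\leq C\|\bm u\|$.
By \eqref{key} and the Cauchy-Schwarz inequality, $\|\bm R\|^2\leq\cF^{1/2}\|\bm u\|$.
Hence $\|\bm u\|\leq4\cF^{1/2}$.
It remains to note that $1-e^{f_i}=R_i\,\mu/\mu_i$, where $\mu/\mu_i$ is uniformly bounded in $C^l$.
\end{proof}

\begin{remark}\label{rational}
For completeness we verify, following \cite{FZ}, that the right side of \eqref{pairing} is independent of $\bm\phi$ when $V=V_{\bm u}$ with $\bm u\in\cH$.
Put $s=\sum_ju_j$.
Since $\Delta_iu_i=-s$, we have $\int_XV(f)\mu=\int_Xsf\mu$ for every smooth $f$.
Applying this to $h_\zeta$ and to $e^{-\psi}$, we obtain
$$\sum_iw_i=V(h_\zeta)-\int_Xsh_\zeta\,\mu,\qquad\int_X(s+V(\psi))\,\nu=0 .$$
Thus $\sum_i\int_XH_i\,\nu=-\lla\bm u,\bm h_\zeta\rra$.
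The variation of $\int_XH_i\,\mu_i$ in a direction $\dot\phi_i$ is $\int_X(V(\dot\phi_i)+H_i\tr_{\omega_i}\deldel\dot\phi_i)\,\mu_i$, which vanishes by integration by parts.
This proves the independence, and for small $\zeta$ it gives
$$\Fut_\zeta(V_{\bm u})=\lla\bm u,\bm h_\zeta\rra+\sum_{i=1}^N
\frac{\int_X(u_i+w_i(\bm u,\zeta))(\theta_i+\zeta_i)^n}{\int_X(\theta_i+\zeta_i)^n}.$$
In particular $\cF(t,\eta)$ is a rational function of $t\eta\in U$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The leading terms of the function $\cF$}\label{expansion}

From now on $\bm\phi=0$, so we compute with the metrics $\theta_i+t\eta_i$.
The group $G$ acts holomorphically, acts trivially on cohomology and preserves $\mu$.
By Calabi's uniqueness theorem, a K\"ahler metric is determined by its class and its volume form.
So $G$ preserves every $\theta_i$, as observed in \cite[Lemma 2.2]{Ta1}.
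It therefore preserves the harmonic forms $\eta_i$, and hence $\bm h_\eta$ and $\bm I_\eta$.

\begin{lemma}\label{order}
Suppose that $\bm R(t\eta,0)=t^k\bm a+O(t^{k+1})$ uniformly on $X$, where $\bm a\in E^l$ is $G$-invariant.
Then $\cF(t,\eta)=t^{2k}\|\pi_\fz(\bm a)\|^2+O(t^{2k+1})$.
\end{lemma}

\begin{proof}
By \eqref{pairing} and \eqref{potential},
$$\Fut_{t\eta}(V_{\bm v_p})=\lla\bm v_p+O(t),\bm R(t\eta,0)\rra=t^k\lla\bm v_p,\bm a\rra+O(t^{k+1}).$$
Hence $\cF(t,\eta)=t^{2k}\|P\bm a\|^2+O(t^{2k+1})$.
The group $G$ preserves $\cH$ and $\lla\cdot,\cdot\rra$, so $P\bm a$ is $G$-invariant.
The field $\im V_{P\bm a}$ is Killing, because $V_{P\bm a}$ is holomorphic with a real potential.
Being $G$-invariant, it lies in $\fz$.
Thus $P\bm a\in\cH_\fz$, while $\bm a-P\bm a$ is orthogonal to $\mathbb{R}^N\oplus\cH$.
Therefore $P\bm a=\pi_\fz(\bm a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)} and {\rm(iii)}]
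On a K\"ahler manifold the trace commutes with the Hodge Laplacian.
So $\tau_i=\tr_{\theta_i}\eta_i$ is a harmonic function, that is, a constant.
We have
$$\frac{(\theta_i+t\eta_i)^n}{\theta_i^n}=1+t\tau_i+\frac{t^2}{2}\bigl(\tau_i^2-|\eta_i|^2_{\theta_i}\bigr)+O(t^3).$$
This function differs from its $\mu$-mean by $-\frac{t^2}{2}(\bm I_\eta)_i+O(t^3)$, and the mean is $1+O(t)$.
Dividing by the mean, we get
\begin{equation}\label{volume}
\frac{\mu_i}{\mu}=1-\frac{t^2}{2}(\bm I_\eta)_i+O(t^3).
\end{equation}
On the other hand $\psi=th_\eta$ has mean zero, so $\nu/\mu=1-th_\eta+O(t^2)$.
Therefore $\bm R(t\eta,0)=t\bm h_\eta+O(t^2)$, and Lemma \ref{order} with $k=1$ proves (ii).

If $\theta_i=\lambda_i\ke$ for all $i$, then every $\eta_i$ is harmonic for $\ke$.
The form $\sum_i\eta_i$ is then both harmonic and exact, so it is zero.
Thus $h_\eta=0$ and $\nu=\mu$.
Now \eqref{volume} says that $\bm R(t\eta,0)=-\frac{t^2}{2}\bm I_\eta+O(t^3)$, and Lemma \ref{order} with $k=2$ proves (iii).
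\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BPS}
R. G. Bettiol, P. Piccione and G. Siciliano,
{\it On the equivariant implicit function theorem with low regularity and applications to geometric variational problems}, arXiv:1009.5721.

\bibitem{FH}
K. Fujita and Y. Hashimoto,
{\it On the coupled Ding stability and the Yau-Tian-Donaldson correspondence for Fano manifolds}, arXiv:2412.04028.

\bibitem{Fu}
A. Futaki,
{\it On coupled K\"ahler-Einstein metrics and weighted solitons on Fano manifolds}, arXiv:2605.08789.

\bibitem{FZ}
A. Futaki and Y. Zhang,
{\it Coupled Sasaki-Ricci solitons}, arXiv:1812.03784.

\bibitem{Hu}
J. Hultgren,
{\it Coupled K\"ahler-Ricci solitons on toric Fano manifolds}, arXiv:1711.09881.

\bibitem{HW}
J. Hultgren and D. Witt Nystr\"om,
{\it Coupled K\"ahler-Einstein metrics}, Int. Math. Res. Not. (2019); arXiv:1608.07209.

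\bibitem{LS}
C. LeBrun and S. R. Simanca,
{\it Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. {\bf 4} (1994), 298--336.

\bibitem{Ma}
T. Mabuchi,
{\it K\"ahler-Einstein metrics for manifolds with nonvanishing Futaki character}, Tohoku Math. J. {\bf 53} (2001), 171--182.

\bibitem{Na}
S. Nakamura,
{\it Deformation for coupled K\"ahler-Einstein metrics}, J. Math. Soc. Japan {\bf 73} (2021), 933--947; arXiv:2003.02410. Statement numbers refer to the arXiv version.

\bibitem{Na2}
S. Nakamura,
{\it Calabi type functionals for coupled K\"ahler-Einstein metrics}, arXiv:1905.05326.

\bibitem{Ta1}
R. Takahashi,
{\it Ricci iteration for coupled K\"ahler-Einstein metrics}, arXiv:1901.09754.

\bibitem{Ta2}
R. Takahashi,
{\it Geometric quantization of coupled K\"ahler-Einstein metrics}, Anal. PDE {\bf 14} (2021).

\end{thebibliography}

\end{document}
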